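# The frozen-plane interface of a mean-field spin glass costs $L^{D-2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maiorano and Parisi measured an interface cost in spin glasses by freezing one plane of an equilibrium configuration and switching to antiperiodic boundary conditions. They interpreted their data as confirming the mean-field law $L^{D-5/2}$. We determine the exponent of this interface rigorously in the mean-field limit, for a $D$-dimensional Ising spin glass with many spins per site. The free energy cost is of order $L^{D-2}$ in every dimension and at every temperature $0<T<T_c$, with explicit upper and lower constants. At zero temperature the energy cost is at least of that order. The $5/2$ law rests on a cancellation that requires both replicas to adapt to the interface, and it fails when one of them is fixed beforehand.

## I. Introduction

An ordered phase is stable only if large interfaces between its states are expensive. In a box of side $L$ the cost is $L^{D-1}$ for the Ising ferromagnet and $L^{D-2}$ for the Heisenberg ferromagnet. The lower critical dimension $D_{lc}$ is the one at which the cheapest interface stops growing.

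The order parameter of a spin glass is an overlap between two configurations. To define an interface one must therefore say how both are chosen. We show that this choice changes the exponent.

### A. Interfaces between two coupled replicas

Franz, Parisi and Virasoro (FPV) [1] summed over two replicas whose overlap is constrained to differ on opposite faces of the box. In their replica computation the term quadratic in the overlap gradient cancels, leaving

$$\Delta F_{\rm FPV}\propto L^{D-5/2}. \tag{1}$$

This predicts $D_{lc}=5/2$, in agreement with Boettcher's ground-state estimates [2]. The computation was examined for Kac interactions by Franz and Toninelli [3] and extended by Astuti, Franz and Parisi [4]. Recent simulations of long three-dimensional prisms [5] find a correlation length consistent with (1).

### B. Interfaces against a frozen configuration

Maiorano and Parisi [6], following related work [7], measured the cost directly. One draws $\sigma$ from the periodic Gibbs measure $\langle\cdot\rangle$ and freezes its spins on a plane $\Pi$. The other spins then equilibrate with periodic or antiperiodic boundary conditions. If $Z(\sigma_\Pi)$ and $\tilde Z(\sigma_\Pi)$ are the two partition functions and $\mathbb E$ is the disorder average, the free energy cost is

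$$\Delta F=\beta^{-1}\,\mathbb E\big\langle \log Z(\sigma_\Pi)-\log\tilde Z(\sigma_\Pi)\big\rangle . \tag{2}$$

They measured the corresponding internal energy in $D=3,4$ and found growth compatible with (1). References [4,5] also treat this measurement as a test of (1).

In (2), however, the reference $\sigma$ cannot respond to the twist. The quantity is quenched, like the Franz–Parisi potential [8]. That potential has been computed rigorously for spherical models [9] and for Ising models above $T_c$ [10], without spatial structure. We know of no computation of (2), by replicas or otherwise.

## II. Results and discussion

For symmetrically distributed couplings, the two boundary conditions have the same mean free energy. Hence, with $\nu$ and $\tilde\nu$ the Gibbs marginals on $\Pi$,

$$\beta\Delta F=\mathbb E\sum_{\sigma_\Pi}\nu(\sigma_\Pi)\log\frac{\nu(\sigma_\Pi)}{\tilde\nu(\sigma_\Pi)} . \tag{3}$$

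So $\Delta F$ is a relative entropy, also in the nearest-neighbor model. We estimate it in the limit where mean-field theory is exact.

### A. The model

Let $\Lambda$ be the $D$-dimensional torus of side $L$, with $-L/2<x_1\le L/2$, and let $\Pi=\{x_1=0\}$. Each site carries $N$ Ising spins $\sigma_{xi}$. Put $\varsigma_{xy}=-1$ on the seam, that is, on the bonds joining the last plane to the first. Put $\varsigma_{xy}=1$ on all other bonds. For $\epsilon>0$ define matrices $G,\tilde G$ by

$$\begin{aligned} f\cdot G^{-1}f&=|f|^2+\epsilon\,\mathcal D(f), & \mathcal D(f)&=\sum_{\langle xy\rangle}(f_x-f_y)^2,\\ f\cdot \tilde G^{-1}f&=|f|^2+\epsilon\,\tilde{\mathcal D}(f), & \tilde{\mathcal D}(f)&=\sum_{\langle xy\rangle}(f_x-\varsigma_{xy}f_y)^2 .\end{aligned}\tag{4}$$

The random-walk expansion gives $|\tilde G_{xy}|\le G_{xy}$, and $G\mathbf 1=\mathbf 1$. With independent standard Gaussian couplings $J,J'$, let

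$$H(\sigma)=\frac1{\sqrt{2N}}\sum_{x,y,i,j}\big(a_{xy}J_{xi,yj}+b_{xy}J'_{xi,yj}\big)\sigma_{xi}\sigma_{yj}, \tag{5}$$

where $2a_{xy}^2=G_{xy}+\tilde G_{xy}$ and $2b_{xy}^2=G_{xy}-\tilde G_{xy}$. The Gibbs weight is $e^{\beta H}$.

This is a Kac model with the exponentially decaying variance profile $(1-\epsilon\nabla^2)^{-1}$, wrapped on the torus. The $J'$ are the couplings that cross the seam an odd number of times. The antiperiodic Hamiltonian $\tilde H$ is therefore (5) with $J'\to-J'$. In terms of the local overlaps $R_x=N^{-1}\sum_i\sigma_{xi}\tau_{xi}$,

$$\mathbb E H(\sigma)H(\tau)=\mathbb E \tilde H(\sigma)\tilde H(\tau)=\tfrac N2R\cdot GR,\qquad \mathbb E H(\sigma)\tilde H(\tau)=\tfrac N2R\cdot\tilde GR. \tag{6}$$

The mean-field limit is $N\to\infty$ at fixed $L$.

Let $\mu$ be the Parisi measure of the Sherrington–Kirkpatrick (SK) model at $\beta>1$, and let $m(q)=\mu([0,q])$. We use Lopatto's theorem [11] that the support of $\mu$ is an interval $[0,q_*]$ with $0<q_*<1$. In particular $m(q)>0$ for $q>0$.

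### B. The cost of the interface

**Theorem 1.** *Let $D\ge1$, $\epsilon>0$ and $\beta>1$. As $L\to\infty$,*

$$\beta\epsilon\Big(\int_0^{q_*}\!\sqrt{m(q)}\,dq\Big)^2-o(1)\le\liminf_{N\to\infty}\frac{\Delta F}{NL^{D-2}}\le\limsup_{N\to\infty}\frac{\Delta F}{NL^{D-2}}\le 2\beta\epsilon\,q_*^2+o(1).$$

The exponent is thus that of the Heisenberg ferromagnet. The cost exceeds (1) by a factor $L^{1/2}$.

The zero-temperature version of the protocol was proposed in [6]. Let $\sigma^*$ maximize $H$, and set

$$\Delta E_0=\mathbb E\Big[H(\sigma^*)-\max_{\tau_\Pi=\sigma^*_\Pi}\tilde H(\tau)\Big].$$

**Theorem 2.** *There is $c>0$, depending only on $\epsilon$, such that $\liminf_{N}\Delta E_0/N\ge cL^{D-2}$ for all $D\ge 1$ and $L\ge3$.*

### C. Why the quadratic term survives

The following count explains the result but is not used in the proofs. Let the overlap between two real replicas be a slowly varying $p(x)\in(0,q_*)$, and write $m=m(p)$. In the gradient term of the replica free energy, the constrained overlap contributes $2|\nabla p|^2$. Every other overlap that is locked to $p$ subtracts its weight.

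In the FPV problem the cross overlap equals $p$ with weight $1-m/2$. The internal overlap of each real replica equals $p$ with weight $m/2$ [1,4]. The total is

$$2-2(1-m/2)-m/2-m/2=0 .$$

Against a fixed equilibrium reference, the cross overlap equals $p$ with weight $1-m$. The internal overlap of the second replica equals $p$ with weight $m$, and the reference is not deformed. The total is

$$2-2(1-m)-m=m .$$

The free energy density is then $\frac{\beta\epsilon}4m(|p|)|\nabla p|^2$. Minimizing it between $q_*$ and $-q_*$ gives the lower constant in Theorem 1. We expect that constant to be the exact limit, but we have not proved this.

## III. Conclusions

In the mean-field limit the frozen-plane interface has exponent $D-2$. Finding the exponent $D-5/2$ with this protocol therefore does not confirm mean-field theory. The data of [6] may be preasymptotic, may reflect fluctuations beyond mean field, or may indicate that energy and free energy scale differently. Our theorems do not decide among these, since they take $N\to\infty$ first and do not cover the internal energy at $T>0$.

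The value $D_{lc}=5/2$ is not contradicted, because stability is governed by the cheapest interface. The equilibrium overlap fluctuations studied in [5], and in the second part of [6], are also unaffected. A direct test of (1) should let both replicas equilibrate under the constraint.

## IV. Methods

Equations (4)–(6) define the model on any finite graph $\Lambda$ with signed bonds and any frozen set $\Pi$, and we use this generality. A graph is *untwisted* if all its signs are positive, so that $\tilde H=H$. Constants $C$ do not depend on $N$ or on the parameters $s,t,\delta$ below.

### A. The Parisi solution and concentration

Let $\Phi(q,y)$ solve the Parisi equation, with primes denoting $y$-derivatives:

$$\partial_q\Phi+\tfrac{\beta^2}2\big(\Phi''+m\Phi'^2\big)=0,\qquad \Phi(1,y)=\log2\cosh y. \tag{7}$$

The SK pressure is $\mathcal P=\Phi(0,0)-\frac{\beta^2}2\int_0^1qm\,dq$ [12,13]. Let $dY_q=\beta^2m\Phi'(q,Y_q)\,dq+\beta\,dB_q$ with $Y_0=0$, and set $\Gamma(q)=\mathbb E\,\Phi'(q,Y_q)^2$. Then $\Gamma(q)=q$ on the support of $\mu$ [14].

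**Lemma 1.** *Let $X(J,J',\sigma)$ be gauge invariant and $A$-Lipschitz in the couplings. For every real $s$,*

$$s\,\mathbb E\langle X\rangle\le\mathbb E\log\langle e^{sX}\rangle\le\log\mathbb E\langle e^{sX}\rangle\le s\,\mathbb E\langle X\rangle+\tfrac12s^2A^2. \tag{8}$$

*Proof.* The first two bounds are Jensen's inequality. Given $\sigma$, the couplings have density $e^{\beta H(\sigma)-\log Z}$, up to a constant, relative to the standard Gaussian measure. Here $H$ is linear in the couplings and $\log Z$ is convex, so this factor is log-concave. The Bakry–Émery criterion and Herbst's argument [15] give the last bound conditionally on $\sigma$. By gauge invariance, the conditional mean of $X$ does not depend on $\sigma$. ∎

This conditional log-concavity is also used in [16]. The logarithm of any restricted partition function has $A^2\le\beta^2N|\Lambda|/2$.

### B. The cost functional

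For $f\in[-1,1]$ and $a=|f|$, define

$$\begin{aligned}\Theta(a)&=\beta^2\!\int_0^aqm\,dq+\tfrac{\beta^2}2\!\int_a^1qm\,dq,\\ V(f)&=\mathcal P+\Theta(a)-\mathbb E\,\Phi(a,Y_a),\\ V_0(f)&=\mathcal P+\Theta(a)-\operatorname{sgn}(f)\,\mathbb E\big[Y_a\Phi'(a,Y_a)\big]-\tfrac{\beta^2}2\!\int_a^1m\,dq.\end{aligned}$$

The following properties are proved in Appendix A.

**Lemma 2.**

(a) *$V=0$ on $[-q_*,q_*]$, and $V'(f)\ge c(f-q_*)^2$ on $[q_*,1]$ for some $c>0$.*

(b) *$V_0(f)>V_0(|f|)$ for $f<0$, and $V_0'(f)\le-\frac{\beta^2}2\int_f^1m$ on $[0,q_*]$.*

(c) *$\beta\int_0^1m=1$, and $V_0(q_*)\to0$ as $\beta\to\infty$.*

Let $c_q$ be the projection onto $[-q,q]$, and put $u_q(a)=a-c_q(a)$. For $f\in[-1,1]^\Lambda$ set

$$\begin{aligned}I(f)&=\sum_{x\in\Pi}V_0(f_x)+\sum_{x\notin\Pi}V(f_x)+\mathcal G(f),\\ \mathcal G(f)&=\frac{\beta^2\epsilon}4\int\mu(dq)\big[2\tilde{\mathcal D}(f)-2\tilde{\mathcal D}(c_qf)-\mathcal D(q\vee|f|)\big].\end{aligned}$$

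Let $I_0$ be the same functional with $\mathcal G$ replaced by $\frac{\beta^2\epsilon}4\mathcal D$, and let $h$ be the minimum of $I_0$ over $[q_*,1]^\Lambda$. On an untwisted graph, $I=I_0$ on that set. Finally, define

$$w(a,b)=\int\mu(dq)\,(u_qa-u_qb)^2=\int_a^b\!\!\int_a^bm(|r|\wedge|r'|)\,dr\,dr'.$$

This is positive for $a\ne b$.

**Lemma 3.** *With $\hat f=|f|\vee q_*$ and $\check f=c_{q_*}f$,*

$$I(f)\ge I_0(\hat f)+\sum_{x\in\Pi}\big[V_0(f_x)-V_0(\hat f_x)\big]+\frac{\beta^2\epsilon}4\sum_{\langle xy\rangle}w(\check f_x,\varsigma_{xy}\check f_y). \tag{9}$$

*All terms in both sums are nonnegative. In particular, $\min I=h$ on an untwisted graph.*

*Proof.* Consider one bond, with $a=f_x$ and $b=\varsigma_{xy}f_y$. The maps $c_q$ and $u_q$ are odd and nondecreasing, and they sum to the identity. Also $q\vee|a|=q+|u_qa|$. The bond's contribution to the bracket in $\mathcal G$ is therefore at least

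$$2(u_qa-u_qb)^2-(|u_qa|-|u_qb|)^2\ge(u_qa-u_qb)^2 .$$

For $q\le q_*$ we have $u_q=u_{q_*}+u_q\circ c_{q_*}$, a sum of nondecreasing maps. So the last expression is at least $(\hat a-\hat b)^2+(u_q\check a-u_q\check b)^2$. Integrate over $q$ and use Lemma 2(a,b). ∎

### C. A sum rule

A *profile* is a vector $p\in[-1,1]^\Lambda$ equal to $1$ on $\Pi$. For $\delta>0$ let

$$S_{p,\delta}(\sigma)=\{\tau:\ \tau_\Pi=\sigma_\Pi,\ \max_x|R_x^{\sigma\tau}-p_x|\le\delta\},\qquad X_{p,\delta}=\log\!\!\sum_{\tau\in S_{p,\delta}(\sigma)}\!\!e^{\beta\tilde H(\tau)} .$$

By (8), each $X_{p,\delta}$ has fluctuations $O(\sqrt N)$. Taking the maximum over a finite $\delta$-net of profiles gives

$$\mathbb E\langle\log\tilde Z(\sigma_\Pi)\rangle=\max_p\mathbb E\langle X_{p,\delta}\rangle+O(\sqrt N). \tag{10}$$

**Proposition 1.** *As $N\to\infty$:*

(a) *$N^{-1}\mathbb E\log Z\to|\Lambda|\mathcal P$.*

(b) *$\limsup N^{-1}\mathbb E\langle X_{p,\delta}\rangle\le|\Lambda|\mathcal P-I(\tilde Gp)+C\delta$. Hence $\limsup N^{-1}\mathbb E\langle\log\tilde Z(\sigma_\Pi)\rangle\le|\Lambda|\mathcal P-\min I$.*

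(c) *On an untwisted graph, $N^{-1}\mathbb E\langle\log Z(\sigma_\Pi)\rangle\to|\Lambda|\mathcal P-h$.*

*Proof.* We nest two copies of Guerra's interpolation [12]. First replace $\mu$ by a finitely supported approximation on $[0,q_*]$, so that $m$ is a step function with values $m_j$.

Let $B_{xi},\tilde B_{xi}$ be independent Brownian motions on $[0,1]$. The operator $\mathcal T$ integrates out the increments of $B$ one step of $m$ at a time, from last to first, by $F\mapsto m_j^{-1}\log\mathbb E_je^{m_jF}$. For $m_j=0$ this means $\mathbb E_jF$. The operator $\tilde{\mathcal T}$ does the same for $\tilde B$.

Fix $f\in[-1,1]^\Lambda$ and sets $S(\sigma)$ that do not depend on the disorder. Put

$$\begin{aligned}U_t(\sigma)&=\beta\sqrt t\,H(\sigma)+\beta\sqrt{1-t}\sum_{x,i}B_{xi}(1)\,\sigma_{xi},\\ \tilde U_t(\tau)&=\beta\sqrt t\,\tilde H(\tau)+\beta\sqrt{1-t}\sum_{x,i}\big[\operatorname{sgn}(f_x)B_{xi}(|f_x|)+\tilde B_{xi}(1)-\tilde B_{xi}(|f_x|)\big]\tau_{xi},\\ X_t(\sigma)&=\tilde{\mathcal T}\log\sum_{\tau\in S(\sigma)}e^{\tilde U_t(\tau)},\qquad \varphi(t)=\frac1N\mathbb E\,\mathcal T\log\sum_\sigma e^{U_t(\sigma)+sX_t(\sigma)} .\end{aligned}$$

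Differentiating the recursions produces four replicas. The outer replicas $\sigma,\sigma'$ share the paths $B$ up to a time $q$ with law $\mu$. The inner replicas $\tau,\tau'$ are both attached to $\sigma$ and its paths $B$. They share the paths $\tilde B$ up to a time $r$ with law $\mu$. In units of $\beta^2(1-t)$, the covariances of their fields are

| pair | $\sigma\sigma'$ | $\sigma\tau$ | $\sigma'\tau$ | $\tau\tau'$ |
|---|---|---|---|---|
| covariance | $q\mathbf 1$ | $f$ | $c_qf$ | $r\vee\lvert f\rvert$ |

Write $K(R,y)=\frac12R\cdot GR-y\cdot R$, and define $\tilde K$ in the same way from $\tilde G$. Gaussian integration by parts and (6) give

$$\begin{aligned}\varphi'(t)=\tfrac{\beta^2}2\,\mathbb E\big\langle&(1+s)K(\mathbf 1,\mathbf 1)-K(R^{\sigma\sigma'},q\mathbf 1)+2s\tilde K(R^{\sigma\tau},f)\\&-2s\tilde K(R^{\sigma'\tau},c_qf)-sK(R^{\tau\tau'},r\vee|f|)\big\rangle+O(s^2).\end{aligned}\tag{11}$$

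The remainder collects the terms quadratic in the gradient of $sX_t$. It is bounded uniformly in $N$, $t$ and the approximation of $\mu$. By (4),

$$\min_RK(R,y)=-\tfrac12\big(|y|^2+\epsilon\mathcal D(y)\big),$$

attained at $R=G^{-1}y$, and likewise for $\tilde K$. Also $K(\mathbf 1,\mathbf 1)=-|\Lambda|/2$. In each of the following two cases we can bound (11) from above by replacing every $K$ and $\tilde K$ with its minimum.

*Case 1: $s\ge0$, $S=S_{p,\delta}$, $f=\tilde Gp$.* The terms with negative coefficients cause no difficulty. The constraint keeps $\tilde K(R^{\sigma\tau},f)$ within $C\delta$ of its minimum.

*Case 2: untwisted graph, $-\frac12<s<0$, $S(\sigma)=\{\tau_\Pi=\sigma_\Pi\}$, $f\ge q_*$.* Condition on the couplings, on $\sigma_\Pi$, and on each $B_{xi}$ up to time $f_x$. This fixes $X_t$. Since $m=1$ on $[q_*,1]$, the remaining increments of $B$ and $\tilde B$ integrate to constants.

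The replicas $\sigma,\tau,\tau'$ are then independent and identically distributed, and independent of $\sigma'$. This is a Nishimori identity. Moreover $c_qf=q\mathbf 1$ and $r\vee|f|=f$. The random terms of (11) therefore combine into

$$-(1+2s)K(R^{\sigma\sigma'},q\mathbf 1)+sK(R^{\sigma\tau},f),$$

and both coefficients are negative. Obtaining an entropy from an exponent $1+s$ just below one goes back to Monasson [17].

Now use

$$\int(q\wedge a)^2d\mu=a^2-2\int_0^aqm\,dq,\qquad \int(q\vee a)^2d\mu=1-2\int_a^1qm\,dq .$$

Integrating over $t$ gives, in both cases (with $\delta=0$ in Case 2),

$$\varphi(1)\le\varphi(0)-\tfrac{\beta^2}2|\Lambda|\!\int_0^1\!qm\,dq-s\sum_x\Theta(|f_x|)-s\,\mathcal G(f)+C|s|\delta+Cs^2. \tag{12}$$

In Case 1, dropping the overlap constraint off $\Pi$ increases $\varphi(0)$. The spins then decouple, so in both cases $\varphi(0)\le\sum_x\psi_x(s)$. Here $\psi_x(s)$ is the value at $(0,0)$ of the solution of the Parisi equation on $[0,a]$, $a=|f_x|$, with terminal data

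$$\begin{cases}(1+s)\,\Phi(a,y), & x\notin\Pi,\\ \Phi\big(a,(1+s\operatorname{sgn}f_x)y\big)+s\frac{\beta^2}2\int_a^1m, & x\in\Pi.\end{cases}$$

These quantities are weakly continuous in $\mu$, so we may now return to the true Parisi measure.

We have $\psi_x(0)=\Phi(0,0)$. Linearizing the Parisi equation, $\psi_x'(0)$ is the $s$-derivative of the terminal data averaged over $y=Y_a$. By the definitions of $V$ and $V_0$, (12) becomes

$$\varphi(1)\le|\Lambda|\mathcal P+s\big[|\Lambda|\mathcal P-I(f)\big]+C|s|\delta+o(s), \tag{13}$$

uniformly in $N$.

At $s=0$ this is the upper bound in (a). For the lower bound, note that $R\cdot GR\le|R|^2$, with equality at $R=\mathbf 1$. Gaussian comparison with independent SK blocks, as in [18], then gives $\liminf N^{-1}\mathbb E\log Z\ge|\Lambda|\mathcal P$.

Finally, Jensen's inequality gives $N\varphi(1)\ge\mathbb E\log Z+s\,\mathbb E\langle X_1\rangle$. Insert this in (13), let $N\to\infty$, and divide by $s$. In Case 1, $s\downarrow0$ gives (b), whose second statement uses (10). In Case 2, $s\uparrow0$ gives $\liminf N^{-1}\mathbb E\langle\log Z(\sigma_\Pi)\rangle\ge|\Lambda|\mathcal P-I_0(f)$ for every $f\ge q_*$. Together with (b) and Lemma 3 this proves (c). ∎

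### D. The lower bound of Theorem 1

Apply Proposition 1(b) to the twisted torus and Proposition 1(c) to the untwisted one. This gives $\liminf_N\beta\Delta F/N\ge\min I-h$.

In (9) we have $I_0(\hat f)\ge h$. Keep only the bonds in direction 1, which form $L^{D-1}$ closed lines through $\Pi$. Undoing the sign at the seam turns $\check f$ on each line into a sequence $a_0,\dots,a_L$ in $[-q_*,q_*]$ with $a_L=-a_0$. By Lemma 2(b),

$$\liminf_N\frac{\beta\Delta F}N\ge L^{D-1}\lambda_L,\qquad \lambda_L=\min_{a}\Big\{V_0(|a_0|)-V_0(q_*)+\frac{\beta^2\epsilon}4\sum_{k=0}^{L-1}w(a_k,a_{k+1})\Big\}. \tag{14}$$

A linear sequence shows that $\lambda_L=O(1/L)$. For minimizers, Lemma 2(b) then forces $|a_0|\to q_*$. Since $w$ is continuous and positive off the diagonal, we also have $\max_k|a_{k+1}-a_k|\to0$.

Once all steps are smaller than $\eta$,

$$\sqrt{w(a_k,a_{k+1})}\ge\Big|\int_{a_k}^{a_{k+1}}\sqrt{m\big((|r|-\eta)_+\big)}\,dr\Big| .$$

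Summing over $k$ and applying the Cauchy–Schwarz inequality gives

$$L\sum_kw(a_k,a_{k+1})\ge4\Big(\int_0^{|a_0|-\eta}\sqrt m\,dq\Big)^2 .$$

Let $L\to\infty$ and then $\eta\to0$. We obtain $\liminf L\lambda_L\ge\beta^2\epsilon\big(\int_0^{q_*}\sqrt m\big)^2$, which is the lower bound. ∎

### E. The upper bound of Theorem 1

Let $\ell=\lfloor L^{3/4}\rfloor$ and let $\Sigma=\{|x_1|\le\ell\}$. Delete the set $\mathcal C$ of all bonds that are not inside this slab. What remains is the untwisted slab together with isolated SK blocks. We write $G'$, $H'$, $X'_{p,\delta}$ and $\langle\cdot\rangle'$ for this system.

*Step 1: comparison.* By (4), $G'-G$ and $G'-\tilde G$ are positive semidefinite, and $(G'-G)\mathbf 1=0$. Interpolate between $(H',H')$ at $t=0$ and an independent $(H,\tilde H)$ at $t=1$. Take $S=S_{p,\delta}$, $s>0$, and no Brownian fields. Then (11) holds with

$$K=-\tfrac12R\cdot(G'-G)R,\qquad \tilde K=-\tfrac12R\cdot(G'-\tilde G)R .$$

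All the displayed terms of (11) are nonnegative except the constrained one. Hence

$$\varphi(1)-\varphi(0)\ge-s\tfrac{\beta^2}2\,p\cdot(G'-\tilde G)p-Cs\delta-Cs^2 .$$

For positive definite $A$ and positive semidefinite $B$, we have $A^{-1}-(A+B)^{-1}\le A^{-1}BA^{-1}$. Apply this with $A^{-1}=G'$ and $(A+B)^{-1}=\tilde G$. Use (8) and Proposition 1(a) at both ends, and let $N\to\infty$ and then $s\downarrow0$. With $f=G'p$ the result is

$$\liminf_N\frac{\mathbb E\langle X_{p,\delta}\rangle-\mathbb E\langle X'_{p,\delta}\rangle'}N\ge-\frac{\beta^2\epsilon}2\sum_{\langle xy\rangle\in\mathcal C}(f_x-\varsigma_{xy}f_y)^2-C\delta. \tag{15}$$

*Step 2: minimizers on the slab.* Let $f$ minimize $I$ on $\Sigma$. Both sums in (9) must vanish. Thus $f\ge q_*$ on $\Pi$ and $\check f$ is constant, so $f\ge q_*$ everywhere.

Put $\eta=f-q_*$. At a site $x\notin\Pi$ with $\eta_x>0$, lowering $f_x$ cannot lower $I_0$. By Lemma 2(a),

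$$\sum_{y\sim x}(\eta_y-\eta_x)\ge c\,\eta_x^2 ,$$

with $c>0$ independent of $L$. The inequality is trivial where $\eta_x=0$.

Let $M_k=\max_{x_1=k}\eta_x$ and $d_k=M_{k-1}-M_k$. Evaluating the inequality where the maximum is attained gives $d_k-d_{k+1}\ge cM_k^2$ for $1\le k<\ell$, and $d_\ell\ge cM_\ell^2$. So $M_k$ is nonincreasing and $d_k\ge c(\ell-k+1)M_\ell^2$. Summing over $k$ gives $1\ge c\ell^2M_\ell^2/2$. The same holds for negative $k$, so

$$f_x=q_*+O(1/\ell)\qquad\text{for }|x_1|=\ell . \tag{16}$$

*Step 3: choice of the profile.* Let $h_\Sigma$ be the value of $h$ for the slab. Since $V\ge0$, restricting a minimizer from the torus to $\Sigma$ shows that $h_\Sigma\le h$.

Fix $\delta$ and any sequence of values of $N$. By (10) and Proposition 1(c), along a subsequence some profile $p$ on $\Sigma$ satisfies

$$N^{-1}\mathbb E\langle X_{p,\delta}\rangle_\Sigma\to|\Sigma|\mathcal P-h_\Sigma .$$

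By Proposition 1(b), $f=G'p$ has $I(f)\le h_\Sigma+C\delta$. By compactness, $f$ approaches the set of minimizers as $\delta\to0$. It therefore obeys (16) up to an error that vanishes with $\delta$.

Outside the slab, where $G'$ is the identity, take

$$f_x=p_x=q_*\,\frac{L/2-|x_1|}{L/2-\ell}.$$

These values lie in $[0,q_*]$. By Appendix B, each isolated block then contributes $N\mathcal P+o(N)$ to $\mathbb E\langle X'_{p,\delta}\rangle'$. The total is $N(|\Lambda|\mathcal P-h_\Sigma)+o(N)$.

As $\delta\to0$, the sum in (15) is at most

$$L^{D-1}\Big[\frac{2q_*^2}{L/2-\ell}+O(\ell^{-2})\Big]=\big(4q_*^2+o(1)\big)L^{D-2}.$$

Finally, $\log\tilde Z(\sigma_\Pi)\ge X_{p,\delta}$. Combining (15) with Proposition 1(c) for the torus gives

$$\limsup_N\frac{\beta\Delta F}N\le h_\Sigma-h+\big(2\beta^2\epsilon q_*^2+o(1)\big)L^{D-2}.$$

Since $h_\Sigma\le h$, this is the upper bound. ∎

### F. Zero temperature

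We first make (14) uniform in $\beta\ge100$. It is known that $\mathcal P'(\beta)=\beta\int_0^1qm\,dq$ [19]. This is at most the ground-state value, which is at most $\sqrt{2/\pi}<0.8$ by Sudakov–Fernique comparison with independent fields.

Together with $\beta\int m=1$, this gives $\beta\int_0^1(1-q)m\,dq\ge0.2$. The interval $[0.9,1]$ contributes at most $0.1$, so $\beta m(0.9)\ge1/9$. Also $1-q_*\le\int m=1/\beta$, so $q_*\ge0.99$.

If $|a_0|\le0.95$, Lemma 2(b) gives $V_0(|a_0|)-V_0(q_*)\ge c\beta$. Otherwise the Cauchy–Schwarz inequality gives

$$\sum_kw(a_k,a_{k+1})\ge\frac4L\int\mu(dq)\,(|a_0|-q)_+^2\ge\frac{0.01\,m(0.9)}L .$$

Thus $\liminf_N\Delta F/N\ge cL^{D-2}$, with $c$ depending only on $\epsilon$.

Next let $n=N|\Lambda|$ and $X=\beta^{-1}\log[Z(\sigma_\Pi)/\tilde Z(\sigma_\Pi)]$, which is $\sqrt{2n}$-Lipschitz. The Gibbs weight of $\sigma^*$ is at least $e^{-\mathcal S}$, where $\mathcal S$ is the Gibbs entropy. So (8) gives, for $s>0$,

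$$-\mathbb E\,\mathcal S-s\,\mathbb EX(\sigma^*)\le\mathbb E\log\langle e^{-sX}\rangle\le-s\Delta F+s^2n .$$

Optimize over $s$ and use $|\mathbb EX(\sigma^*)-\Delta E_0|\le n\beta^{-1}\log2$. This yields

$$\Delta E_0\ge\Delta F-2\sqrt{n\,\mathbb E\,\mathcal S}-n\beta^{-1}\log2 .$$

Proposition 1(a,c), with every site frozen, gives $\lim_N\mathbb E\,\mathcal S/n\le V_0(q_*)$. Let $N\to\infty$ and then $\beta\to\infty$. Lemma 2(c) completes the proof of Theorem 2. ∎

## Appendix A: Proof of Lemma 2

Along $Y$, Itô's formula gives $d\Phi'=\beta\Phi''dB$. It also shows that $\Phi$ and $\Phi''$ have drifts $\frac{\beta^2}2m\Phi'^2$ and $-\beta^2m\Phi''^2$. Hence $\Gamma'=\beta^2\mathbb E\,\Phi''^2$, which equals $1$ on $[0,q_*]$.

On $[q_*,1]$ we have $\Phi=\log2\cosh y+\frac{\beta^2}2(1-q)$. Thus $\mathbb E\,\Phi''(q_*,Y_{q_*})=1-q_*$, and

$$\mathbb E\,\Phi''(q,Y_q)=\int_q^1m\qquad(q\le q_*).$$

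At $q=0$ this gives $\beta\int_0^1m=1$.

*Part (a).* We have $V(0)=0$ and $V'(a)=\frac{\beta^2}2m(a)\big(a-\Gamma(a)\big)$, so $V=0$ on $[0,q_*]$. Since $\Gamma(q_*)=q_*$ and $\Gamma'(q_*)=1$, it remains to show that $\Gamma''<0$ on $[q_*,1]$. On that interval,

$$\Gamma''=\beta^4\,\mathbb E\big[4\operatorname{sech}^4Y_q-6\operatorname{sech}^6Y_q\big].$$

By Girsanov's theorem, the law of $Y$ on $[0,q]$ has density

$$\exp\Big[\Phi(q,Y_q)-\int\Phi(r,Y_r)\,\mu(dr)\Big]$$

relative to the law of $\beta B$. Since $\Phi$ is even and convex, Prékopa's theorem shows that $Y_q$ has density $\rho(y)\cosh y$, with $\rho$ positive, even and log-concave. This property also appears in [11].

The function $k=4\operatorname{sech}^3-6\operatorname{sech}^5$ is negative for $|y|<y_0$ and positive for $|y|>y_0$, where $\operatorname{sech}^2y_0=2/3$. Its integral is $-\pi/4$. As $\rho$ is nonincreasing in $|y|$,

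$$\Gamma''=\beta^4\!\int\rho k\,dy\le-\frac\pi4\beta^4\rho(y_0)<0 .$$

*Part (b).* The derivative of $\mathbb E[Y_a\Phi'(a,Y_a)]$ is $\beta^2(m\Gamma+\mathbb E\,\Phi'')>0$, which gives the first claim. On $[0,q_*]$,

$$V_0'(a)=\tfrac{\beta^2}2m(a)(1-a)-\beta^2\!\int_a^1m\le-\tfrac{\beta^2}2\!\int_a^1m .$$

*Part (c).* Write $Y=Y_{q_*}$. Using $V(q_*)=0$,

$$V_0(q_*)=\mathbb E[\log2\cosh Y-Y\tanh Y].$$

This is at most an absolute constant times $\mathbb E\operatorname{sech}Y$. That mean is at most $(\mathbb E\operatorname{sech}^4Y)^{1/4}=\beta^{-1/2}$, because $\Gamma'(q_*)=1$. ∎

## Appendix B: Overlaps below $q_*$ are free in the SK model

Let $|p|\le q_*$ and $\delta>0$. Let $X(\sigma)\le0$ be the logarithm of the SK Gibbs probability of $\{\tau:|R^{\sigma\tau}-p|\le\delta\}$. We show that $\mathbb E\langle X\rangle=o(N)$.

We first show that $\mathbb E\log\langle e^X\rangle=o(N)$, a two-replica statement known in greater generality [20]. Add to $H$ independent pure $2k$-spin terms with amplitudes $\eta2^{-k}$, $k\ge2$. In the perturbed model the averaged law of $|R|$ converges to the Parisi measure $\mu_\eta$ [19]. By uniqueness of the Parisi minimizer [21], $\mu_\eta\to\mu$ as $\eta\to0$.

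For small $\eta$, spin-flip symmetry then shows that the event $|R-p|\le\delta$ has averaged probability bounded away from zero. The logarithm of its Gibbs probability is a difference of two free energies, so it concentrates on the scale $\sqrt N$. Its mean is therefore $O(\sqrt N)$. Removing the perturbation changes that mean by $O(\eta^2N)$, and $\eta$ is arbitrary. This proves the two-replica statement.

Since $X\le0$, Lemma 1 gives, for $0<s<1$,

$$-o(N)=\mathbb E\log\langle e^X\rangle\le\mathbb E\log\langle e^{sX}\rangle\le s\,\mathbb E\langle X\rangle+Cs^2N .$$

Let $N\to\infty$ and then $s\to0$. ∎
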